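\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\fin}{\mathrm{FIN}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tow}{\operatorname{Tow}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}

\title[Bounds for Gowers' theorem with multiple operations]{Bounds for Gowers' Ramsey theorem with multiple operations and for the Ramsey property of ordered fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the numbers in the finite Gowers theorem for $\fin_k$ with multiple tetris operations, and the corresponding Ramsey numbers of ordered fans, by $k+1$ iterations of the tower function. This lowers the known bounds from the class $\E^7$ of the Grzegorczyk hierarchy to $\E^5$, already for the classical tetris operation. For every fixed $k$, and in particular for the Milliken-Taylor theorem, it lowers them from $\E^6$ to $\E^4$, which is the optimal class. For the finite unions theorem we obtain a tower whose height does not depend on the number of colours.
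\end{abstract}

\maketitle

\section{Introduction}

Gowers' Ramsey theorem for $\fin_k$ \cite{G} arose in the study of Lipschitz functions on the sphere of $c_0$, and it contains Hindman's theorem \cite{H} as the case $k=1$. Explicit bounds for its finite version were found by Ojeda-Aristizabal \cite{OA} and by Tyros \cite{T}. The former are of Ackermann type, while the latter lie in the class $\E^7$ of the Grzegorczyk hierarchy. Barto\v{s}ov\'a and Kwiatkowska \cite{BK} extended Tyros' argument to a whole family of tetris operations. They deduced that finite ordered fans form a Ramsey class, and hence that a natural group of homeomorphisms of the Lelek fan is extremely amenable. Lupini \cite{Lu} then proved an infinite version of their Ramsey theorem, and Solecki \cite{So} and Agostini and Colla \cite{AC} placed it in a general theory of monoid actions. These later proofs are infinitary and give no bounds.

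The purpose of this article is to improve the bounds by two levels of the hierarchy. The arguments of \cite{T} and \cite{BK} apply the Milliken-Taylor theorem \cite{M,Ta} once for each of the $k$ values, and to our knowledge the best bounds recorded for that theorem lie in $\E^6$ (see \cite{T,DK}). We replace each such application by an argument that costs a single tower. For every fixed $k$, this determines the least Grzegorczyk class containing a bound. When $k$ varies too, we show that this class is $\E^4$ or $\E^5$, but we do not decide which (Question \ref{q}).

In \cite{BK}, the Ramsey property of ordered fans is derived from the theorem on $\fin_k$. We go in the opposite direction and carry out the induction on fans.

\section{Discussion of results}

We write $[n]=\{1,\ldots,n\}$, and $X<Y$ means that every element of the set $X$ is smaller than every element of the set $Y$. An {\em $r$-colouring} is a function taking at most $r$ values. Let
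\[
\exp_0(x)=x,\qquad \exp_{j+1}(x)=2^{\exp_j(x)},\qquad \tow(j)=\exp_j(1),
\]
and let $\Phi^{(k)}$ denote the $k$-th iterate of a function $\Phi$. We need three standard facts about the Grzegorczyk hierarchy (see \cite[Section 2.1]{T}). Every function in $\E^3$ is bounded by $\exp_j$ of its largest argument, for some fixed $j$. The function $(j,x)\mapsto\exp_j(x)$ is in $\E^4$, and $(k,x)\mapsto\tow^{(k)}(x)$ is in $\E^5$. Each class is closed under composition.

\subsection{Gowers' theorem with multiple operations}

Let $\fin_k(n)$ be the set of functions $p:[n]\to\{0,\ldots,k\}$ that attain the value $k$. A sequence $(p_1,\ldots,p_d)$ in $\fin_k(n)$ is a {\em block sequence} if $\supp(p_1)<\dots<\supp(p_d)$, and $\fin_k^{[d]}(n)$ is the set of block sequences of length $d$. For a finite set $J$ of positive integers, put
\[
\tau_J(v)=|J\cap[v]|.
\]
Given $l\geq k$ and $B=(b_1,\ldots,b_m)\in\fin_l^{[m]}(n)$, let
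\[
\langle B\rangle_k=\Big\{\sum_{s=1}^m\tau_{J_s}\circ b_s:\ J_1,\ldots,J_m\subset[l],\ \max_s|J_s|=k\Big\},
\]
and let $\langle B\rangle_k^{[d]}$ be the set of block sequences of length $d$ in $\langle B\rangle_k$.

The operation $T_i$ of \cite{BK} is $b\mapsto\tau_{[l]\setminus\{i\}}\circ b$, and $T=T_1$ is the classical tetris operation. The maps $b\mapsto\tau_J\circ b$ are exactly the compositions of such operations, and $\langle B\rangle_k$ is the partial semigroup denoted in \cite{BK} by $\langle\bigcup_{\vec i\in P_{k+1}^l}T_{\vec i}(B)\rangle_{P_k}$.

For $l\geq k\geq1$, $m\geq d\geq1$ and $r\geq2$, let $G_d(k,l,m,r)$ be the least $n$ such that for every $r$-colouring of $\fin_k^{[d]}(n)$ there is $B\in\fin_l^{[m]}(n)$ with $\langle B\rangle_k^{[d]}$ monochromatic. Theorem 2.8 of \cite{BK} says that this number exists. Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $C$ such that for all $l\geq k\geq1$, $m\geq d\geq1$ and $r\geq2$,
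\[
G_d(k,l,m,r)\leq\tow^{(k)}\big(\exp_{kd+C}(lmr)\big)\leq\tow^{(k+1)}(kd+lmr+C).
\]
\end{thm}

In the other direction, colourings of shift graphs show that one tower is unavoidable, both in $d$ and in $k$. The proof uses only the classical tetris operation.

\begin{thm}\label{lower}
If $m>d$ and $r\geq11$, then $G_d(k,l,m,r)>\tow(\max\{d,k-1\})$.
\end{thm}

Together these theorems give the following.

\begin{cor}\label{classes}
\begin{enumerate}
\item As a function of all five variables, $G_d(k,l,m,r)$ is bounded by a function in $\E^5$.
\item For every fixed $k$, as a function of $d,l,m,r$, it is bounded by a function in $\E^4$ and by no function in $\E^3$.
\item The Milliken-Taylor numbers $G_d(1,1,m,r)$ are bounded by a function in $\E^4$ and by no function in $\E^3$.
\end{enumerate}
\end{cor}

The previous arguments \cite{T,BK,DK} give $\E^7$ in (1), and $\E^6$ in (2) and (3).

The numbers $H(m,r)=G_1(1,1,m,r)$ are those of the finite unions theorem for block sequences. For them we prove more.

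\begin{thm}\label{hindman}
For all $m\geq1$ and $r\geq2$, we have $H(m,r)\leq\exp_{2m-2}(3r+4)$.
\end{thm}

Even when the $m$ sets are only required to be disjoint, Taylor's bound \cite{Ta2} is a tower whose height has order $mr$. The usual passage to block sequences adds an application of Ramsey's theorem, and with it a second tower (see \cite[Section 2.2]{T}). For the weaker statement about finite sums of integers, Sanders \cite{Sa} obtained bounds that are doubly exponential in a power of $r$ when $m$ is fixed. See \cite{BiK} for the related problem in binary vector spaces.

\subsection{Ramsey numbers of ordered fans}

Let $U(n,h)$ be the {\em ordered fan} consisting of $n$ linearly ordered branches, which are paths with $h$ edges starting at a common root and otherwise disjoint. An {\em epimorphism} between ordered fans is a surjection that maps each branch monotonically onto an initial segment of a branch, and weakly preserves the order of those branches that are not collapsed to the root (see \cite[Section 5]{BK}). Theorem \ref{main} will follow from a quantitative form of \cite[Theorem 2.1]{BK}.

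\begin{thm}\label{fans}
There is an absolute constant $C$ with the following property. Let $l\geq k\geq1$, $m\geq d\geq1$, $r\geq2$ and $n\geq\tow^{(k)}(\exp_{kd+C}(lmr))$. For every $r$-colouring of the epimorphisms $U(n,n)\to U(d,k)$ there is an epimorphism $g:U(n,n)\to U(m,l)$ such that $f\circ g$ has the same colour for all epimorphisms $f:U(m,l)\to U(d,k)$.
\end{thm}

Let us describe the proof and its sources. Removing one value at a time with the help of pyramids is the strategy of \cite{T} and \cite{BK}, which is modelled on Shelah's work \cite{Sh}. Choosing blocks one at a time, so that each absorbs the later ones, is the classical approach to the disjoint unions theorem, as in \cite{Ta2}. We also use the averaging arguments behind Szemer\'edi's cube lemma \cite{Sz} and Erd\H{o}s' box theorem \cite{Er}, and the selection procedure of Erd\H{o}s and Rado \cite{ER}.

The improvement comes from two points. First, we introduce a measure on finite sets for which the cube lemma produces a block sequence, and produces it from right to left. A block can thus be made absorbing, in the presence of arbitrary later blocks, at the cost of a bounded number of exponentials (Section \ref{insens}). Second, we make the colour depend only on the places where each value is first reached. For fans this weaker statement can be proved by induction on $k$, and Ramsey's theorem is needed only once, at the end (Section \ref{upper}).

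We prove Theorem \ref{hindman} in Section \ref{unions} and Theorem \ref{lower} in Section \ref{lowersec}.

\section{Preliminaries}

\subsection{Epimorphisms as words}\label{words}

For finite sets $J,K$ of positive integers, let $K(j)$ be the $j$-th smallest element of $K$, and put
\[
K[J]=\{K(j):j\in J,\ j\leq|K|\}.
\]
Let $J^-$ be $J$ with its least element removed, where $\emptyset^-=\emptyset$. Directly from the definitions,
\begin{equation}\label{ident}
K[K'[J]]=(K[K'])[J],\qquad K[J]^-=K[J^-],\qquad |K[J]|=\tau_J(|K|).
\end{equation}

A {\em letter} is either $0$ or a pair $(i,J)$, where $i\geq1$ is its {\em index} and $J$ is a nonempty finite set of positive integers. We call $|J|$ the {\em height} of the letter, and we read $(i,\emptyset)$ as $0$. Let $W_d(n,h)$ be the set of words $u=(u_1,\ldots,u_n)$ whose nonzero letters satisfy $i\leq d$ and $J\subset[h]$. At most $d2^h$ different letters occur in these words. By appending zeros, we regard $W_d(n,h)$ as a subset of $W_d(n',h')$ when $n\leq n'$ and $h\leq h'$.

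For $u\in W_d(m,l)$ and $g\in W_m(n,h)$, define $ug\in W_d(n,h)$ by
\[
(ug)_t=\begin{cases}(i,K[J])&\text{if } g_t=(w,K)\text{ and }u_w=(i,J),\\ 0&\text{otherwise.}\end{cases}
\]
This product is associative by \eqref{ident}. For a colouring $c$, we write $c_g(u)=c(ug)$, so that $(c_g)_{g'}=c_{g'g}$.

A {\em shape} is a sequence $\kappa=(k_1,\ldots,k_d)$ of positive integers. The shape $(k,\ldots,k)$ of length $d$ is denoted by $d\times k$. Let $E_\kappa(n,h)$ consist of those $u\in W_d(n,h)$ in which the indices of the nonzero letters are nondecreasing, and the greatest height of a letter with index $i$ is exactly $k_i$, for each $i\leq d$.

An epimorphism $U(n,h)\to U(d,k)$ is coded by the word $u$ in which $u_t=(i,J)$ if branch $t$ is mapped into branch $i$ and $J$ is the set of its edges, numbered from the root, that are not collapsed. This identifies the epimorphisms with $E_{d\times k}(n,h)$, and the composition $f\circ g$ with the product $fg$. More generally, if $f\in E_\kappa(m,l)$ and $g\in E_{m\times l}(n,h)$, then $fg\in E_\kappa(n,h)$.

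For $u\in E_\kappa(n,h)$, $i\leq d$ and $j\leq k_i$, the {\em entry point} $e_{i,j}(u)$ is the first position at which $u$ has a letter of index $i$ and height at least $j$. Let $e(u)$ be the sequence of entry points, listed in the lexicographic order of $(i,j)$. We call $u$ {\em spread} if $e(u)$ is strictly increasing.

A word $g\in E_{m\times l}(n,h)$ is {\em steep} if the first letter of each index has height $l$, and {\em flat} if all nonzero letters have height $l$. Products of flat words are flat. If $g$ is steep and $f\in E_\kappa(m,l)$, then
\begin{equation}\label{entry}
e_{i,j}(fg)=e_{w,1}(g),\quad\text{where } w=e_{i,j}(f).
\end{equation}
Indeed, at the positions where $g$ has a given index $w'$, the height of $fg$ is at most that of $f_{w'}$, with equality at the first of them. Hence, for steep $g$, the word $fg$ is spread if $f$ is spread, and steep if $f$ is steep.

\subsection{A measure on finite sets}\label{measure}

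Fix an integer $D\geq2$. For every interval $I$ of length $D^h$, we define a probability measure $\mu_I$ on the nonempty subsets of $I$. If $h=0$, it is concentrated on the set $I$. If $h>0$, divide $I$ into intervals $I_1<\dots<I_D$ of equal length. Let $Y_1,\ldots,Y_D$ be independent random sets, with $Y_i$ distributed according to $\mu_{I_i}$. Then $\mu_I$ is the distribution of $Y_1\cup\dots\cup Y_j$, where $j\in[D]$ is uniform and independent of the sets $Y_i$.

For $h>0$, a {\em random cut} $(P,I',Z)$ of $I$ is obtained by choosing instead a uniform pair $j<j'$ in $[D]$ and setting
\[
P=Y_1\cup\dots\cup Y_{j-1},\qquad I'=I_j,\qquad Z=Y_{j+1}\cup\dots\cup Y_{j'}.
\]
Thus $P<I'<Z$ and $Z\neq\emptyset$. We call $Y_{j'}$ the {\em last piece} of $Z$. For a family $\X$ of subsets of $I$, the cut determines the family
\[
\X'=\{Y\subset I':P\cup Y\in\X\text{ and }P\cup Y\cup Z\in\X\}.
\]

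\begin{lemma}\label{recur}
The expected value of $\mu_{I'}(\X')$ is at least $\mu_I(\X)^2-1/D$.
\end{lemma}

\begin{proof}
Let $\xi$ be the number of $j\in[D]$ with $Y_1\cup\dots\cup Y_j\in\X$, so that $\mathbb{E}\xi=D\mu_I(\X)$. For fixed $j<j'$, the set $Y_j$ is independent of $P$ and $Z$. The expected value in question therefore equals
\[
\frac{\mathbb{E}\,\xi(\xi-1)}{D(D-1)}\geq\frac{(\mathbb{E}\xi)^2-\mathbb{E}\xi}{D^2}\geq\mu_I(\X)^2-\frac1D.\qedhere
\]
\end{proof}

\section{Insensitive colourings}\label{insens}

A colouring of $W_d(n,h)$ is {\em insensitive at} $w\in[n]$ if neither of the following operations changes the colour of any word $u$.
\begin{itemize}
\item[(I1)] Replace a nonzero letter $u_w=(i,J)$ by a nonzero letter $(i,J')$ with $(J')^-=J^-$.
\item[(I2)] If $u_w$ and the next nonzero letter both have height $1$ and have the same index, replace the second of them by $0$.
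\end{itemize}
In this section, we show that a single tower suffices to make a colouring insensitive at every position. We start with two density arguments.

\begin{lemma}\label{labels}
Let $d,n,q,L\geq1$, $Q=q^{d(d2^L)^n}$ and $h\geq L^2(2Q)^{(2L)^n}$. For every $q$-colouring $c$ of $W_d(n,h)$ there is a flat $g\in E_{n\times L}(n,h)$ such that the colouring $c_g$ of $W_d(n,L)$ has the following property, for every $t\leq n$.
\begin{itemize}
\item[(S)] If all nonzero letters among $u_1,\ldots,u_t$ have height $1$ and index $i$, then replacing all of them by $(i,\{1\})$ does not change the colour of $u$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\delta_n=1$ and $\delta_{t-1}=(\delta_t/(2Q))^L$. Since $L+L^2+\dots+L^n\leq(2L)^n$, every $\delta_t$ is at least $L^2/h$. Starting from $S_n=[h]^n$, we construct, by downward induction, sets $S_t\subset[h]^t$ of density at least $\delta_t$ and $L$-element sets $K_t\subset[h]$.

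Suppose that $t\geq1$ and that $S_t,K_{t+1},\ldots,K_n$ are given. Consider triples $(i,F,v)$, where $i\in[d]$, $F\subset[t]$, and $v=(v_{t+1},\ldots,v_n)$ is a word in which each nonzero $v_s$ has the form $(i',J)$ with $i'\in[d]$ and $J\subset K_s$. There are at most $d(d2^L)^n$ such triples. A point $y\in S_t$ and a triple determine the word that has $(i,\{y_s\})$ at each $s\in F$, has $0$ on $[t]\setminus F$, and ends with $v$. Classify the points $y$ by the colours of all these words. There are at most $Q$ classes, so some class $S_t'$ has density at least $\delta_t/Q$ in $[h]^t$.

Choose $a_1,\ldots,a_L\in[h]$ uniformly and independently, and let
\[
S_{t-1}=\{y\in[h]^{t-1}:(y,a_j)\in S_t'\text{ for all }j\in[L]\}.
\]
By convexity, the expected density of $S_{t-1}$ is at least $(\delta_t/Q)^L\geq2\delta_{t-1}$. The probability that two of the $a_j$ coincide is at most $L^2/h\leq\delta_{t-1}$. We can therefore fix distinct $a_j$ for which the density is at least $\delta_{t-1}$, and we let $K_t=\{a_1,\ldots,a_L\}$.

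At the end, $S_0$ contains the empty sequence. As $S_{t-1}\times K_t\subset S_t'\subset S_t$, we get $K_1\times\dots\times K_t\subset S_t'$ for every $t$. This gives (S) for $g=((1,K_1),\ldots,(n,K_n))$.
\end{proof}

For a letter $a$ and a set $X$ of positions, let $a_X$ be the word equal to $a$ on $X$ and to $0$ elsewhere. If two words have their nonzero letters at disjoint sets of positions, their sum is the word that combines these letters.

\begin{lemma}\label{blocks}
Let $d,q,N\geq1$, $Q=q^{d(d2^N)^N}$, $D=(2Q)^{2^{N+1}}$ and $n=D^N$. For every $q$-colouring $c$ of $W_d(n,N)$ there are nonempty sets $A<Z_1<\dots<Z_N$ in $[n]$ such that
\begin{equation}\label{absorb}
c\big((i,\{1\})_{A\cup Z_s}+v\big)=c\big((i,\{1\})_A+v\big)
\end{equation}
for all $s\in[N]$, $i\in[d]$ and $v\in V_s$. Here $V_s$ is the set of words in $W_d(n,N)$ that are constant on each of $Z_{s+1},\ldots,Z_N$ and are $0$ elsewhere.
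\end{lemma}

\begin{proof}
Put $\delta_N=1$ and $\delta_{s-1}=(\delta_s/(2Q))^2$, so that every $\delta_s$ is at least $1/D$. We choose $Z_N,\ldots,Z_1$ in this order. When $Z_{s+1},\ldots,Z_N$ have been chosen, we also have a set $P_s$, an interval $I_s$ of length $D^s$ with $P_s<I_s<Z_{s+1}<\dots<Z_N$, and a family $\X_s$ of subsets of $I_s$ with $\mu_{I_s}(\X_s)\geq\delta_s$. We require that for every $Y\in\X_s$ the set $A=P_s\cup Y$ satisfies \eqref{absorb} with any of $s+1,\ldots,N$ in place of $s$. Initially $P_N=\emptyset$, $I_N=[n]$, and $\X_N$ consists of all subsets of $[n]$.

Let $s\geq1$. The set $V_s$ is already determined and has at most $(d2^N)^N$ elements. Classify the sets $Y\in\X_s$ by the function
\[
(i,v)\mapsto c\big((i,\{1\})_{P_s\cup Y}+v\big),\qquad i\in[d],\ v\in V_s.
\]
Some class $\X$ has measure at least $\delta_s/Q$. By Lemma \ref{recur}, there is a cut $(P,I',Z)$ of $I_s$ with
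\[
\mu_{I'}(\X')\geq(\delta_s/Q)^2-1/D\geq\delta_{s-1}.
\]
Set $Z_s=Z$, $P_{s-1}=P_s\cup P$, $I_{s-1}=I'$ and $\X_{s-1}=\X'$. For $Y\in\X_{s-1}$, the earlier equalities persist because $P\cup Y\in\X_s$. The equalities for $s$ hold because $P\cup Y$ and $P\cup Y\cup Z$ lie in the same class.

Finally, $I_0$ is a singleton and $I_0\in\X_0$, so we can take $A=P_0\cup I_0$.
\end{proof}

\begin{lemma}\label{step}
There is an absolute constant $C_0$ with the following property. Let $N\geq\max\{2,d,q\}$ and $n\geq\exp_{C_0}(N)$. For every $q$-colouring $c$ of $W_d(n,n)$ there is a flat $g\in E_{(N+1)\times N}(n,n)$ such that the colouring $c_g$ of $W_d(N+1,N)$ is insensitive at $1$.
\end{lemma}

\begin{proof}
Let $Q$ and $n_1=D^N$ be as in Lemma \ref{blocks}. Put $Q_1=Q^{2^N}$ and $L=(2Q_1)^N\geq N$, and let $h$ be the least number allowed in Lemma \ref{labels} for $d,n_1,q,L$. Both $n_1$ and $h$ are bounded by fixed expressions built from $N$ using addition, multiplication and exponentiation. Hence they are at most $\exp_{C_0}(N)$ for an absolute constant $C_0$.

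Lemma \ref{labels} gives a flat $g_1\in E_{n_1\times L}(n_1,h)$ such that $c_1=c_{g_1}$ satisfies (S). Apply Lemma \ref{blocks} to the restriction of $c_1$ to $W_d(n_1,N)$ to obtain $A<Z_1<\dots<Z_N$. For nonempty $J\subset[L]$, let $\chi(J)$ be the function
\[
(i,v)\mapsto c_1\big((i,J)_A+v\big),\qquad i\in[d],\ v\in V_0.
\]
Then $\chi$ takes at most $Q$ values.

We choose $a_N>\dots>a_1$ in $[L]$, starting with $R_N=[L]$. Suppose that we have $a_N,\ldots,a_{j+1}$ and a set $R_j$ of at least $(2Q_1)^j$ smaller numbers. Classify $a\in R_j$ by the values $\chi(\{a\}\cup J)$ for all $J\subset\{a_{j+1},\ldots,a_N\}$. There are at most $Q_1$ classes. Let $a_j$ be the maximum of a largest class and let $R_{j-1}$ be the rest of that class, so that $|R_{j-1}|\geq(2Q_1)^{j-1}$. Since $a_1,\ldots,a_j$ all lie in the class chosen at step $j$, for nonempty subsets $J$ of $K=\{a_1,\ldots,a_N\}$ the value $\chi(J)$ depends only on $J^-$.

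Let
\[
g_2=(1,K)_A+\sum_{s=1}^N(s+1,[N])_{Z_s}\quad\text{and}\quad g=g_2g_1.
\]
The word $g$ is flat and $c_g(u)=c_1(ug_2)$. The choice of $K$ gives (I1) at position $1$. For (I2), suppose that $u_1=(i,\{a\})$ and that the next nonzero letter is $u_{s+1}=(i,\{a'\})$. Then
\[
ug_2=(i,\{K(a)\})_A+(i,\{a'\})_{Z_s}+v
\]
with $v\in V_s$. Using (S), then \eqref{absorb}, and then (S) again, we see that this word has the same $c_1$-colour as $(i,\{K(a)\})_A+v$, as required.
\end{proof}

\begin{prop}\label{pass}
Let $d,l,m\geq1$, $r\geq2$, $q=r^{(d2^l)^m}$ and $n\geq\exp_{C_0m}(q)$. For every $r$-colouring $c$ of $W_d(n,n)$ there is a flat $g\in E_{m\times l}(n,n)$ such that the colouring $c_g$ of $W_d(m,l)$ is insensitive at every $w\in[m]$.
\end{prop}

\begin{proof}
We use induction on $m$, for all $r$ at once. Let $N=\exp_{C_0(m-1)}(q)$, and note that $N\geq\max\{d,l,r\}$. Lemma \ref{step} gives a flat $g_1$ such that the colouring $c_1=c_{g_1}$ of $W_d(N+1,N)$ is insensitive at $1$. Colour $v\in W_d(N,N)$ by
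\[
c_2(v)=\big(c_1(a^\frown v)\big)_{a\in W_d(1,l)}.
\]
This uses at most $r'=r^{d2^l}$ colours, and $(r')^{(d2^l)^{m-1}}=q$. By the induction hypothesis, there is a flat $g_2\in E_{(m-1)\times l}(N,N)$ such that $(c_2)_{g_2}$ is insensitive at every position. If $m=1$, we let $g_2$ be the zero word.

Let $g_3$ consist of the letter $(1,[l])$ followed by $g_2$ with all indices increased by $1$, and put $g=g_3g_1$. Then $g$ is flat and
\[
c_g(a^\frown v)=c_1\big(a^\frown(vg_2)\big).
\]
So $c_g$ is insensitive at every $w\geq2$, and it inherits (I1) at $1$ from $c_1$. In the situation of (I2) at $1$, the first nonzero letter of $v$ gives rise to a string of letters of $vg_2$. They have height $1$ and the same index as $a$, and they precede all other nonzero letters of $vg_2$. Since $c_1$ is insensitive at $1$, we can replace them by $0$ one at a time, from left to right, without changing the colour.
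\end{proof}

\section{Upper bounds for ordered fans and for Gowers' theorem}\label{upper}

In this section, we prove Theorems \ref{fans} and \ref{main}. For a word $f$, let $f^-$ be obtained by replacing every letter $(i,J)$ by $(i,J^-)$. The first lemma eliminates the lowest level of a fan, except for its entry points.

\begin{lemma}\label{elim}
There is an absolute constant $C_1\geq4$ such that the following holds with $\Phi(M)=\tow(C_1M^2)$. Let $\kappa=(k_1,\ldots,k_d)$ be a shape, $2\leq r\leq M$ and $n\geq\Phi(M)$. For every $r$-colouring $c$ of $E_\kappa(n,n)$ there is a steep $g\in E_{M\times M}(n,n)$ such that, for spread $f\in E_\kappa(M,M)$, the colour $c(fg)$ depends only on $f^-$ and $e_{1,1}(f),\ldots,e_{d,1}(f)$.
\end{lemma}

\begin{proof}
We may assume that $d\leq M$, since otherwise $E_\kappa(M,M)$ is empty. Extend $c$ arbitrarily to an $r$-colouring of $W_d(n,n)$. For a suitable absolute constant $C_1$, we have
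\[
\exp_{C_0M^2}\big(M^{(M2^M)^{M^2}}\big)\leq\tow(C_1M^2).
\]
Thus Proposition \ref{pass} gives a flat $g_1\in E_{M^2\times M}(n,n)$ such that $c_1=c_{g_1}$ is insensitive at every position.

Name the $M^2$ positions, from left to right,
\[
(1,M),\ldots,(1,1),\ (2,M),\ldots,(2,1),\ \ldots,\ (M,M),\ldots,(M,1),
\]
and let $p$ be the word with the letter $(w,[v])$ at position $(w,v)$. Both $p$ and $g=pg_1$ are steep, and $c(fg)=c_1(fp)$.

Let $f$ be spread. If $f_w=(i,J)$, then the letter of $fp$ at $(w,v)$ is $(i,J\cap[v])$. Along $(w,M),\ldots,(w,1)$, the heights therefore start at $|J|$ and decrease in steps of at most $1$, and the last nonzero letter has height $1$. Ignoring zeros, consider the maximal strings of consecutive letters of $fp$ that have height $1$ and a common index. By (I2), we can delete all but the first letter of each such string. The letters of index $i$ that remain are the following.
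\begin{itemize}
\item The letter at $(e_{i,1}(f),M)$. It has height $1$ because $f$ is spread.
\item For each $w$ with $f_w=(i,J)$ and $|J|\geq2$, the letters $(i,J\cap[v])$ at the positions $(w,v)$ with $v\geq J(2)-1$.
\end{itemize}
Since $J(2)=\min J^-$, these positions are determined by $f^-$ and $e_{i,1}(f)$. So are the sets $(J\cap[v])^-=J^-\cap[v]$. By (I1), these data determine the colour.
\end{proof}

\begin{thm}\label{canon}
Let $\kappa$ be a shape with all entries at most $k$, and let $2\leq r\leq M$ and $n\geq\Phi^{(k)}(M)$. For every $r$-colouring $c$ of $E_\kappa(n,n)$ there is a steep $g\in E_{M\times M}(n,n)$ such that, for spread $f\in E_\kappa(M,M)$, the colour $c(fg)$ depends only on $e(f)$.
\end{thm}

\begin{proof}
We use induction on $k$. If $k=1$, then $f^-$ is the zero word, and the statement is Lemma \ref{elim}.

Let $k\geq2$. Form a shape $\kappa^*$ by replacing every entry $k_i\geq2$ of $\kappa$ by the two entries $1,k_i-1$, whose indices we call $i'$ and $i''$. An entry $k_i=1$ is kept, and its new index is called $i'$. All entries of $\kappa^*$ are at most $k-1$. For a spread word $f$ of shape $\kappa$, define $f^*$ by keeping the zeros and, if $f_t=(i,J)$, putting
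\[
f^*_t=\begin{cases}(i',J)&\text{if }k_i=1\text{ or }t<e_{i,2}(f),\\ (i'',J^-)&\text{otherwise.}\end{cases}
\]
Then $f^*$ has shape $\kappa^*$ and $e(f^*)=e(f)$, so $f^*$ is spread. Moreover, $f^*$ determines $f^-$. If $g$ is steep and $k_i\geq2$, then by \eqref{entry} a position at which $g$ has index $w$ precedes $e_{i,2}(fg)$ exactly when $w<e_{i,2}(f)$. Together with $K[J]^-=K[J^-]$, this shows that
\begin{equation}\label{star}
(fg)^*=f^*g\quad\text{for spread $f$ and steep $g$.}
\end{equation}

Let $M'=\Phi^{(k-1)}(M)$. By Lemma \ref{elim}, there are a steep $g_1\in E_{M'\times M'}(n,n)$ and an $r$-colouring $c'$ of $E_{\kappa^*}(M',M')$ such that $c(ug_1)=c'(u^*)$ for all spread $u\in E_\kappa(M',M')$. The induction hypothesis, applied to $c'$, gives a steep $g_2\in E_{M\times M}(M',M')$. The word $g=g_2g_1$ is steep. If $f\in E_\kappa(M,M)$ is spread, then so is $fg_2$, and by \eqref{star},
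\[
c(fg)=c'\big((fg_2)^*\big)=c'(f^*g_2).
\]
The right-hand side depends only on $e(f^*)=e(f)$.
\end{proof}

Let $R(p,s,r)$ be the least $M$ such that every $r$-colouring of the $p$-element subsets of $[M]$ has a homogeneous set of size $s$. We have $R(1,s,r)\leq rs$, and the argument of Erd\H{o}s and Rado \cite{ER} gives $R(p+1,s,r)\leq r^{R(p,s,r)^s}$ for $p<s$ and $r\geq2$. The numbers $y_p=2rs\,R(p,s,r)^s$ thus satisfy $y_1\leq\exp_2(rs)$ and $y_{p+1}\leq2^{y_p}$, and so
\begin{equation}\label{ramsey}
R(p,s,r)\leq\exp_{p+1}(rs)\qquad(p\leq s).
\end{equation}

\begin{proof}[Proof of Theorem \ref{fans}]
Let $M=\exp_{kd+1}(lmr)$ and $x_j=C_1\Phi^{(j)}(M)^2$. For $x\geq C_1\geq4$, we have $C_1\tow(x)^2+1\leq\tow(x+1)$. Hence $x_{j+1}+1\leq\tow(x_j+1)$, and for a suitable absolute constant $C$,
\[
\Phi^{(k)}(M)\leq x_k\leq\tow^{(k)}(C_1M^2+1)\leq\tow^{(k)}\big(\exp_{kd+C}(lmr)\big)\leq n.
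\]

Let $c$ be an $r$-colouring of $E_{d\times k}(n,n)$. By Theorem \ref{canon}, there are $g_1\in E_{M\times M}(n,n)$ and an $r$-colouring $\chi$ of the $kd$-element subsets of $[M]$ such that $c(ug_1)=\chi(e(u))$ for all spread $u\in E_{d\times k}(M,M)$. By \eqref{ramsey}, there is a $\chi$-homogeneous set
\[
X=\{t_{1,1}<\dots<t_{1,l}<\dots<t_{m,1}<\dots<t_{m,l}\}.
\]
Let $g_2\in E_{m\times l}(M,M)$ have the letter $(s,[v])$ at $t_{s,v}$, and $0$ outside $X$.

Take any $f\in E_{d\times k}(m,l)$. If $f_s=(i,J)$, then $fg_2$ has the letter $(i,J\cap[v])$ at $t_{s,v}$. If this letter has height $j+1\geq2$, then $v\geq2$, and the letter at $t_{s,v-1}$ has index $i$ and height at least $j$. Therefore $fg_2$ is spread. Its entry points lie in $X$, so $c(fg_2g_1)$ does not depend on $f$. Thus $g=g_2g_1$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=\tow^{(k)}(\exp_{kd+C}(lmr))$. For $u\in E_{d\times k}(n,n)$, define $|u|=(p_1,\ldots,p_d)\in\fin_k^{[d]}(n)$ by putting $p_i(t)=|J|$ if $u_t=(i,J)$, and $p_i(t)=0$ otherwise. Given an $r$-colouring $c$ of $\fin_k^{[d]}(n)$, apply Theorem \ref{fans} to the colouring $u\mapsto c(|u|)$. We obtain $g\in E_{m\times l}(n,n)$, and we let $B=|g|=(b_1,\ldots,b_m)$.

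Let $(p_1,\ldots,p_d)\in\langle B\rangle_k^{[d]}$, say $p_i=\sum_s\tau_{J_{i,s}}\circ b_s$. If $J_{i,s}\neq\emptyset$, then $p_i$ is nonzero wherever $b_s$ equals $l$. Since the $p_i$ form a block sequence, for each $s$ there is at most one such $i$, and this $i$ is nondecreasing in $s$. Put $f_s=(i,J_{i,s})$ for this $i$, and $f_s=0$ if there is none. Then $f\in E_{d\times k}(m,l)$, and $|fg|=(p_1,\ldots,p_d)$ by the last identity in \eqref{ident}. Hence $\langle B\rangle_k^{[d]}$ is monochromatic.

The second inequality in the theorem holds because $\exp_j(x)\leq\tow(j+x)$.
\end{proof}

\section{The finite unions theorem}\label{unions}

In this section, we prove Theorem \ref{hindman}. We identify $\fin_1(n)$ with the family of nonempty subsets of $[n]$.

Fix $D\geq2$ and an interval $I$ of length $D^h$. For $N\leq h$, we define a {\em random $N$-cube} $(A,Z_1,\ldots,Z_N)$ in $I$. For $N=0$, the set $A$ is chosen according to $\mu_I$. For $N>0$, take a random cut $(P,I',Z)$ of $I$, then a random $(N-1)$-cube $(A',Z_1,\ldots,Z_{N-1})$ in $I'$, and put $A=P\cup A'$ and $Z_N=Z$. The sets $A<Z_1<\dots<Z_N$ are nonempty. For $F\subset[N]$, write $Z_F=\bigcup_{s\in F}Z_s$. We say that the cube {\em lies in} a family $\X$ if $A\cup Z_F\in\X$ for all $F\subset[N]$.

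\begin{lemma}\label{count}
If $\mu_I(\X)=\delta$, then a random $N$-cube in $I$ lies in $\X$ with probability at least $\delta^{2^N}-(2^N-1)/D$.
\end{lemma}

\begin{proof}
The case $N=0$ is clear. For $N>0$, the cube lies in $\X$ exactly when the $(N-1)$-cube lies in $\X'$. Put $a=2^{N-1}$. By induction, convexity and Lemma \ref{recur}, the probability is at least
\[
\mathbb{E}\big(\mu_{I'}(\X')^a\big)-\frac{a-1}{D}\geq\max\Big\{\delta^2-\frac1D,\,0\Big\}^a-\frac{a-1}{D}\geq\delta^{2a}-\frac{2a-1}{D}.\qedhere
\]
\end{proof}

\begin{lemma}\label{hstep}
We have $H(m+1,r)\leq\exp_2\big(3(r+1)H(m,r)\big)$.
\end{lemma}

\begin{proof}
Put
\[
N=H(m,r),\quad y=N(r+1),\quad \lambda=r2^{N+1},\quad D=\lambda^{2^y},\quad n=D^y.
\]
Since $\log_2\lambda\leq y$, we have $\log_2n\leq y^22^y\leq2^{3y}$. It is therefore enough to show that $H(m+1,r)\leq n$. Let $\delta_0=1$ and $\delta_{i+1}=\delta_i^{2^N}/\lambda$. Then $\delta_i\geq\lambda^{-2^{Ni}}\geq1/D$ for $i\leq r+1$.

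Suppose that $c$ is an $r$-colouring of $\fin_1(n)$ for which no block sequence of length $m+1$ has all its nonempty unions in one colour. For $i=0,\ldots,r+1$, we construct
\begin{itemize}
\item an interval $I$ of length $D^h$ with $h\geq N(r+1-i)$,
\item a family $\X$ of nonempty subsets of $I$ with $\mu_I(\X)\geq\delta_i$, and
\item a set $\Gamma$ of $i$ colours and sets $P_\gamma<I$, for $\gamma\in\Gamma$, such that $c(P_\gamma\cup Y)=\gamma$ for all $Y\in\X$.
\end{itemize}
For $i=r+1$ this is a contradiction. For $i=0$, take $I=[n]$, $\X=\fin_1(n)$ and $\Gamma=\emptyset$.

Suppose that these objects are given for some $i\leq r$. Since $\delta_i^{2^N}=\lambda\delta_{i+1}\geq2^{N+1}/D$, Lemma \ref{count} shows that a random $N$-cube in $I$ lies in $\X$ with probability at least $\delta_i^{2^N}/2$. Consider any cube that lies in $\X$. By the choice of $N$, there are nonempty sets $F_1<\dots<F_m$ in $[N]$ such that all nonempty unions of $Z_{F_1},\ldots,Z_{F_m}$ have the same colour $\gamma$. If $\gamma$ belonged to $\Gamma$, then all nonempty unions of the block sequence $P_\gamma\cup A,Z_{F_1},\ldots,Z_{F_m}$ would have colour $\gamma$. Hence $\gamma\notin\Gamma$. It follows that there are a fixed nonempty $F\subset[N]$ and a fixed colour $\gamma\notin\Gamma$ such that the event
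\begin{equation}\label{event}
A\cup Z_F\in\X\quad\text{and}\quad c(Z_F)=\gamma
\end{equation}
has probability at least $\delta_i^{2^N}/(r2^{N+1})=\delta_{i+1}$.

Let $Y$ be the last piece of $Z_{\max F}$. Fix all random choices other than $Y$, including all pairs $j<j'$ in the cuts, so that the conditional probability of \eqref{event} is at least $\delta_{i+1}$. This determines $A$ and $P=Z_F\setminus Y$. The set $Y$ is now distributed according to $\mu_{\tilde I}$, where $\tilde I\subset I$ is an interval whose length is a power of $D$ and is at least $D^{h-N}$, and $A\cup P<\tilde I$. For the next stage, take the interval $\tilde I$, the family of those nonempty $Y\subset\tilde I$ that satisfy \eqref{event}, and the set of colours $\Gamma\cup\{\gamma\}$. Put $P_\gamma=P$, and replace $P_\beta$ by $P_\beta\cup A\cup P$ for $\beta\in\Gamma$. All three requirements hold by \eqref{event}.
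\end{proof}

\begin{proof}[Proof of Theorem \ref{hindman}]
Let $a=3(r+1)$ and $y_m=aH(m,r)\geq a$, so that $y_1=a$. By Lemma \ref{hstep},
\[
y_{m+1}+1\leq a\exp_2(y_m)+1\leq\exp_2(y_m)^2=\exp_2(y_m+1).
\]
Hence $H(m,r)\leq y_m+1\leq\exp_{2m-2}(a+1)$.
\end{proof}

\section{Lower bounds}\label{lowersec}

We use the well-known colouring of shift graphs due to Erd\H{o}s and Hajnal \cite{EH}, and recall its short proof.

\begin{lemma}\label{shift}
Let $j\geq1$, $x\geq2$ and $n\leq4\exp_{j-1}(x)$. There is a $4x$-colouring $\sigma_j$ of the increasing $j$-tuples in $[n]$ such that $\sigma_j(a_1,\ldots,a_j)\neq\sigma_j(a_2,\ldots,a_{j+1})$ whenever $a_1<\dots<a_{j+1}$. In particular, $8$ colours suffice if $n\leq\tow(j)$.
\end{lemma}

\begin{proof}
For $j=1$, give all points different colours. For the step from $j$ to $j+1$, let $n\leq4\exp_j(x)$ and use the induction hypothesis with $2^x$ in place of $x$. It gives a colouring $\sigma_j$ with $4\cdot2^x\leq2^{2x}$ colours, which we regard as binary strings of length $2x$. Let $\sigma_{j+1}(a_1,\ldots,a_{j+1})=(i,\varepsilon)$, where $i$ is the first place at which $\sigma_j(a_1,\ldots,a_j)$ and $\sigma_j(a_2,\ldots,a_{j+1})$ differ, and $\varepsilon$ is the $i$-th bit of the former. If $\sigma_{j+1}(a_2,\ldots,a_{j+2})$ were also $(i,\varepsilon)$, then the $i$-th bit of $\sigma_j(a_2,\ldots,a_{j+1})$ would be both $\varepsilon$ and $1-\varepsilon$.
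\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
For $B=(b_1,\ldots,b_m)\in\fin_l^{[m]}(n)$, write $p_s=T^{l-k}(b_s)$.

First let $n\leq\tow(d)$. Colour a block sequence of length $d$ by applying $\sigma_d$ to the minima of the supports. For every $B$, the members $(p_1,\ldots,p_d)$ and $(p_2,\ldots,p_{d+1})$ of $\langle B\rangle_k^{[d]}$ have different colours.

Now let $k\geq2$ and $n\leq\tow(k-1)$. For $p\in\fin_k(n)$, put $y_j(p)=\max\{t:p(t)\geq j\}$, so that $y_1(p)\geq\dots\geq y_k(p)$. If these inequalities are all strict, colour $p$ by $\sigma_{k-1}(y_{k-1}(p),\ldots,y_1(p))$. Otherwise, let $j(p)$ be the least $j$ with $y_j(p)=y_{j+1}(p)$, and use three further colours according as $j(p)$ is $1$, is even, or is odd and greater than $1$. Colour a block sequence by the colour of its last term. This uses at most $11$ colours.

Given $B$, let $z=p_{d+1}$ and $z_i=p_d+T^i(z)$ for $0\leq i<k$. Each $(p_1,\ldots,p_{d-1},z_i)$ belongs to $\langle B\rangle_k^{[d]}$, and
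\[
y_j(z_i)=\begin{cases}y_{j+i}(z)&\text{if }j\leq k-i,\\ y_j(p_d)&\text{if }j>k-i.\end{cases}
\]
If $y_1(z)>\dots>y_k(z)$, then $z_0$ and $z_1$ have different colours by Lemma \ref{shift}. If $j(z)\geq2$, then $j(z_1)=j(z_0)-1$, and their colours differ again. If $j(z)=1$, then $z_0$ and $z_{k-1}$ have different colours, because $y_1(z_{k-1})>y_2(z_{k-1})$. So $\langle B\rangle_k^{[d]}$ is never monochromatic.
\end{proof}

Our upper bound spends one tower on each of the $k$ values, much as Shelah's proof of the Hales-Jewett theorem \cite{Sh} spends one on each letter. The lower bound is a single tower. We have not been able to close this gap.

\begin{question}\label{q}
Is $G_d(k,l,m,r)$, as a function of all five variables, bounded by a function in $\E^4$?
\end{question}

\end{document}
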